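\documentclass[12pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dn}{D^{\natural}}
\newcommand{\Dc}{\overline{D}}
\newcommand{\De}{\mathsf{D}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
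\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Infinite Mass Boundary Conditions in Lipschitz Domains]{Self-Adjointness of Dirac Operators with\\ Infinite Mass Boundary Conditions\\ in Planar Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Dirac operator with infinite mass boundary conditions, defined on $H^1$, in an arbitrary Lipschitz domain. Its deficiency indices are shown to count the points of a closed subset of the boundary, which is determined by the Green function $G$ of the Laplacian. When this set is countable, the indices equal the number of boundary points at which $1/G$ is integrable along a transversal segment. When it is finite, we list all self-adjoint extensions. For compact boundaries we also give a necessary and sufficient condition for self-adjointness. Convexity is not the threshold: a boundary singularity $x_2=-c|x_1|/\log(1/|x_1|)$ gives a self-adjoint operator if $0<c<\pi/2$, an essentially self-adjoint operator that is not closed if $c=\pi/2$, and deficiency indices $(1,1)$ if $c>\pi/2$. Finally, self-adjointness holds in all bounded $C^{1,\alpha}$ domains exactly when $\alpha>1/2$.
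\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations and state of the art}
Infinite mass boundary conditions confine a relativistic particle to a region of the plane \cite{BM,SV}. They are used to model graphene quantum dots, and they are the planar version of the MIT bag conditions. The natural domain for the corresponding Dirac operator $D$ consists of the spinors in $H^1$ that satisfy the boundary condition. On this domain $D$ is symmetric, but whether it is self-adjoint depends on the shape of the boundary. The known results are of three kinds.

\paragraph{Smooth domains and convex domains}
Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV} proved that $D$ is self-adjoint in bounded $C^2$ domains. Pankrashkin \cite{Pan} proved the same for all bounded convex domains, in any dimension.

\paragraph{Domains with corners}
Le Treust and Ourmi\`eres-Bonafos \cite{LTOB} showed that $D$ is self-adjoint in a convex sector and has deficiency indices $(1,1)$ in a non-convex one, and they listed the self-adjoint extensions. Pizzichillo and Van Den Bosch \cite{PV} extended the analysis to piecewise $C^2$ domains with finitely many corners. Camarasa and Pizzichillo \cite{CP} treated unbounded polygons with infinitely many uniformly separated vertices. In all these cases the obstruction to self-adjointness comes from the non-convex corners.

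\paragraph{Lipschitz domains}
If the boundary is compact and Lipschitz, a self-adjoint operator is obtained by replacing $H^1$ with a suitable subspace of $H^{1/2}$. See \cite{Ben,BHSS} and, for all dimensions, the recent work of Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP}. This provides one self-adjoint extension of $D$. It does not say whether this extension is $D$ itself, nor whether there are others.

\medskip
We answer these two questions for planar Lipschitz domains. We determine the deficiency indices of $D$ in every such domain, bounded or not. We also characterize self-adjointness when the boundary is compact or straight at infinity. The theorem of \cite{LTOB} is a particular case. The non-convex corners are replaced by the points where an integral test on the Green function converges, and this can happen where the boundary has a tangent.

Our method does not use separation of variables. A conformal map and a reflection turn $D$ into a restriction of a Cauchy--Riemann operator on the whole plane, acting in spaces with Muckenhoupt weights. The problem then becomes a scalar one. Several ingredients come from earlier work. The conformal covariance of the Dirac operator is classical, and conformal maps were applied to the present problem in smooth domains in \cite{BFSV}. The link between Lipschitz domains, conformal maps and Muckenhoupt weights is due to Kenig \cite{Ken}. Capacitary criteria for embeddings, and the truncation argument that proves them, are due to Maz'ya \cite{Maz}. Measures that are finite outside sets of small capacity are a standard tool for Dirichlet forms, see \cite{Sto}. We were also guided by the $H^2$ theory of the Dirichlet Laplacian. There, Birman and Skvortsov \cite{BS} computed the deficiency indices in piecewise smooth domains, and both the H\"older exponent $1/2$ and logarithmic corners appear in the book of Maz'ya and Shaposhnikova \cite[Chapter 14]{MS}. Lacunary boundaries like the one in Proposition \ref{prop:sharp} were used for other equations by Filonov \cite{Fil} and Costabel \cite{Cos}.

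\subsection{The Dirac operator with infinite mass boundary conditions in Lipschitz domains}
We identify $\R^2$ with $\C$. Throughout, $\Omega\subsetneq\C$ is a non-empty connected open set, bounded or not, with Lipschitz boundary. This means that for each $p\in\pa\Omega$ there are an open disc $B$ centred at $p$, a number $\zeta\in\C$ with $|\zeta|=1$, and a compactly supported Lipschitz function $f:\R\to\R$ with $f(0)=0$, such that
\begin{equation}\label{eq:chart}
\Omega\cap B=\Omega'\cap B,\qquad \Omega':=p+\zeta\,\{x_1+ix_2 : x_2>f(x_1)\}.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, $\n$ the outer unit normal, and $m\in\R$. With $\pa=\frac12(\pa_1-i\pa_2)$ and $\db=\frac12(\pa_1+i\pa_2)$, we write
\[
\De u:=-i\sigma\cdot\nabla u=-2i\begin{pmatrix}\pa u_2\\ \db u_1\end{pmatrix}.
\]
The operator under study acts in $L^2(\Omega,\C^2)$ and is given by
\begin{equation}\label{eq:defD}
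\begin{split}
&\Dom(D)=\{u\in H^1(\Omega,\C^2) : -i\sigma_3(\sigma\cdot\n)u=u\text{ on }\pa\Omega\},\\
&Du=\De u+m\sigma_3u .
\end{split}
\end{equation}
The boundary condition is equivalent to $u_2=\tau u_1$, where $\tau=i(\n_1+i\n_2)$ is the unit tangent.

A \emph{cut-off at $p$} is a function in $C_c^\infty(\C,[0,1])$ that equals $1$ near $p$. We write $a\asymp b$ when $a/b$ stays between two positive constants.

\subsection{Main results}
The main theorem is in \S\ref{sss:main}. Its conditions are made explicit in terms of the smoothness and curvature of the boundary in \S\ref{sss:reg}, and in terms of the aperture at a point in \S\ref{sss:aperture}.

\subsubsection{Self-adjointness in Lipschitz domains}\label{sss:main}
Let $G$ be the Green function of the Dirichlet Laplacian in $\Omega$, with any fixed pole. Its gradient does not vanish near $\pa\Omega$ (see Lemma \ref{lem:conf}). Fix a smooth function $w>0$ on $\Omega$ such that
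\[
w=|\nabla G|\quad\text{near }\pa\Omega .
\]
Let $X$ be the Hilbert space of scalar functions $v\in H^1_{loc}(\Omega)$ for which
\[
\|v\|_X^2:=\int_\Omega\big(|\nabla v|^2+|v|^2\big)\,w\,dx<\infty .
\]
For a Borel set $A\subset\Omega$ we put
\[
\mu(A):=\int_A\frac{|\nabla w|^2}{w}\,dx,\qquad
\capa(A):=\inf\big\{\|v\|_X^2 : v\in X,\ |v|\ge1\text{ a.e. on }A\big\}.
\]

\begin{definition}\label{def:points}
A point $p\in\pa\Omega$ is called
\begin{enumerate}[(a)]
\item \emph{regular} if there are a disc $B'$ centred at $p$ and a constant $C$ such that $\mu(A)\le C\capa(A)$ for all Borel sets $A\subset\Omega\cap B'$;
\item \emph{removable} if there are a disc $B'$ centred at $p$ and Borel sets $A_n\subset\Omega$ such that $\capa(A_n)\to0$ and $\mu\big((\Omega\cap B')\setminus A_n\big)<\infty$ for all $n$;
\item \emph{re-entrant} if, for small $\eps>0$ and $\zeta$ as in \eqref{eq:chart},
\[
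\int_0^\eps\frac{dt}{G(p+it\zeta)}<\infty .
\]
\end{enumerate}
We denote by $\Sigma$ the set of boundary points that are not removable.
\end{definition}

The set $\Sigma$ is closed. Lemmas \ref{lem:local} and \ref{lem:point} show that regular points are removable, and that the three notions do not depend on the pole of $G$, on $w$, or on the choices in \eqref{eq:chart}.

A \emph{straightening} at $p$ is a function $\Psi$, defined and continuous on $\overline\Omega$ near $p$ and holomorphic in $\Omega$, such that $\Psi(p)=0$, $\IM\Psi>0$ in $\Omega$ and $\IM\Psi=0$ on $\pa\Omega$. A conformal map of $\Omega'$ onto the upper half-plane that sends $p$ to $0$ is an example. Near $p$, the derivative $\Psi'$ has a holomorphic square root (see Lemma \ref{lem:conf}). Given a cut-off $\chi_p$ at $p$ with sufficiently small support, we set
\begin{equation}\label{eq:gh}
g_p:=\chi_p\begin{pmatrix}\sqrt{\Psi'}\\[2pt] \overline{\sqrt{\Psi'}}\end{pmatrix},\qquad
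h_p:=\chi_p\begin{pmatrix}\sqrt{\Psi'}/\Psi\\[2pt] \overline{\sqrt{\Psi'}/\Psi}\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega$ be any planar Lipschitz domain.
\begin{enumerate}[(i)]
\item\label{thm:index} \textbf{[Deficiency indices]}

Both deficiency indices of $D$ equal the number of points of $\Sigma$, finite or infinite. In particular, $D$ is essentially self-adjoint if and only if $\Sigma=\emptyset$.

\item\label{thm:reent} \textbf{[Re-entrant points]}

Every re-entrant point belongs to $\Sigma$, and every isolated point of $\Sigma$ is re-entrant. If $\Sigma$ is at most countable, the deficiency indices equal the number of re-entrant points.

\item\label{thm:sa} \textbf{[Self-adjointness]}

Assume that $\pa\Omega$ is compact or, more generally, that it is a line segment near each of its points outside some disc. Then $D$ is self-adjoint if and only if every boundary point is regular.

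\item\label{thm:ext} \textbf{[Self-adjoint extensions]}

Assume that $\Sigma=\{p_1,\dots,p_N\}$, and choose the $\chi_{p_j}$ with disjoint supports. The self-adjoint extensions of $D$ are in one-to-one correspondence with the unitary $N\times N$ matrices $\Gamma$. They act as $\De+m\sigma_3$ on
\[
\Dom(D^\Gamma)=\Dom(\Dc)+\Big\{\sum_{j=1}^N\big(a_jg_{p_j}+b_jh_{p_j}\big) : a,b\in\C^N,\ a-b=\Gamma(a+b)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the sector $|\arg x|<\omega$ one can take $\Psi(x)=ix^{\pi/(2\omega)}$, and $G(t)\asymp t^{\pi/(2\omega)}$ on the bisector. The vertex is therefore re-entrant exactly when $\omega>\pi/2$. It is regular when $\omega\le\pi/2$, by Proposition \ref{prop:reg} below. Moreover $D$ is closed: the spinors vanishing near the vertex are $H^1$-dense in $\Dom(D)$ by \S\ref{ss:point}, and \eqref{eq:flat} applies to them. This recovers the main theorem of \cite{LTOB}.
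\end{remark}

\subsubsection{Geometric conditions for regularity}\label{sss:reg}

\begin{proposition}\label{prop:reg}
Let $p\in\pa\Omega$ and let $f$ be as in \eqref{eq:chart}. The point $p$ is regular if one of the following conditions holds near $0$.
\begin{enumerate}[(a)]
\item\label{reg:holder} $f$ is of class $C^{1,\alpha}$ for some $\alpha>1/2$.
\item\label{reg:curv} $f''\ge-\nu$ in the sense of distributions, where $\nu$ is a finite positive measure on $\R$ such that
\[
\sup_{s\in\R}\int\log^+\frac1{|s-s'|}\,d\nu(s')<\infty .
\]
\end{enumerate}
\end{proposition}

Convex domains correspond to $\nu=0$. Condition \eqref{reg:curv} also allows a negative part of the curvature that lies in $L^q$ for some $q>1$, as well as some singular ones. Theorem \ref{thm:main}\eqref{thm:reent} now gives a counting formula that requires nothing beyond the Lipschitz property at the exceptional points.

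\begin{corollary}\label{cor:count}
Assume that all but countably many boundary points satisfy \eqref{reg:holder} or \eqref{reg:curv}. Then both deficiency indices of $D$ equal the number of re-entrant points.
\end{corollary}

The exponent $1/2$ is sharp, both in the proposition and in the corollary.

\begin{proposition}\label{prop:sharp}
There is a bounded $C^{1,1/2}$ domain without re-entrant points for which $\Sigma=\pa\Omega$. In this domain the deficiency indices of $D$ are infinite.
\end{proposition}

\subsubsection{About sectors with variable aperture}\label{sss:aperture}
Under a mild assumption, the Green function can be eliminated from the test for re-entrant points.

\begin{proposition}\label{prop:aperture}
Let $p\in\pa\Omega$ and assume that
\[
\{x\in\Omega : |x-p|<r_0\}=\{p+re^{i\theta} : 0<r<r_0,\ \theta_-(r)<\theta<\theta_+(r)\},
\]
where $\theta_-<\theta_+$ are locally Lipschitz on $(0,r_0]$, $r\theta_\pm'(r)\to0$ as $r\to0$, and $\int_0^{r_0}r\,\theta_\pm'(r)^2dr<\infty$. Let $\Theta=\theta_+-\theta_-$. Then $p$ is re-entrant if and only if
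\[
\int_0^{r_0}\exp\Big(\pi\int_r^{r_0}\frac{ds}{s\,\Theta(s)}\Big)\,dr<\infty .
\]
\end{proposition}

For constant $\Theta$ this reads $\Theta>\pi$. The next result shows what happens at the transition, when $\Theta(r)$ decreases slowly to $\pi$ as $r\to0$.

\begin{proposition}\label{prop:log}
Let $c>0$. Let $\Omega$ be a bounded $C^1$ domain whose boundary is smooth away from the origin, and which is given near the origin by
\[
x_2>-\frac{c\,|x_1|}{\log(1/|x_1|)} .
\]
\begin{enumerate}[(i)]
\item If $c<\pi/2$, then $D$ is self-adjoint.
\item If $c=\pi/2$, then $D$ is essentially self-adjoint but not closed.
\item If $c>\pi/2$, then $D$ has deficiency indices $(1,1)$.
\end{enumerate}
\end{proposition}

\subsection{Organization of the paper}
Section \ref{sec:main} states five lemmas and deduces Theorem \ref{thm:main} from them. The lemmas are proved in Section \ref{sec:lemmas}. Section \ref{sec:reg} contains the proofs of Propositions \ref{prop:reg} and \ref{prop:sharp}, and Section \ref{sec:aperture} those of Propositions \ref{prop:aperture} and \ref{prop:log}. Two classical results are recalled in the appendix.

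\section{Self-adjoint extensions of $D$}\label{sec:main}

The term $m\sigma_3$ is bounded and symmetric, so it affects neither the domains nor the deficiency indices. From now on $m=0$.

Let $\K=\{u\in L^2(\Omega,\C^2) : \De u\in L^2(\Omega,\C^2)\}$, equipped with the graph norm. Scalar products are linear in the first argument, and for $u,u'\in\K$ we set
\[
[u,u']:=\langle\De u,u'\rangle-\langle u,\De u'\rangle .
\]
Multiplication by a real function $\chi\in C_c^\infty(\C)$ is bounded on $\K$, preserves $\Dom(D)$ and $\Dom(\Dc)$, and satisfies $[\chi u,u']=[u,\chi u']$. If $\chi$ is a cut-off at $0$, then $\chi(\cdot/n)u\to u$ in $\K$. By ellipticity, an element of $\K$ with compact support in $\Omega$ belongs to $H^1_0(\Omega,\C^2)\subset\Dom(D)$.

\subsection{The operator in conformal coordinates}
Fix $p\in\pa\Omega$ and the data in \eqref{eq:chart}. A function on $\Omega$ or $\Omega'$ is said to be \emph{supported in $B$} if it vanishes outside a compact subset of $B$. We regard such a function as defined on both domains.

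Let $\HH=\{z=s+iy : y>0\}$. Let $\phi:\HH\to\Omega'$ be the conformal map with $\phi(0)=p$ and $\phi(z)=\zeta z+O(1)$ at infinity, and let $\psi=\phi^{-1}$. We define a weight on $\C\setminus\R$ by
\[
\rho(z)=\rho(\bar z):=|\phi'(z)|,\qquad z\in\HH .
\]
Let $L>0$ be a Lipschitz constant of $f$ and let $\beta=\frac2\pi\arctan L\in(0,1)$.

\begin{lemma}\label{lem:conf}
The map $\phi$ has the following properties.
\begin{enumerate}[(i)]
\item\label{conf:arg} We have $|\arg(\phi'/\zeta)|\le\beta\pi/2$ and $|\nabla\log\rho|\le\beta/|y|$, and $\rho\to1$ at infinity.
\item\label{conf:A2} The weights $\rho$ and $\rho^{-1}$ belong to the Muckenhoupt class $A_2(\C)$. For $s\in\R$ and $r>0$,
\begin{equation}\label{eq:avg}
\int_{|z-s|<r}\rho^{\pm1}\le Cr^2\rho(s+ir)^{\pm1}.
\end{equation}
\item\label{conf:F} Near $p$ we have $G=\IM F\circ\psi$, where $F$ is holomorphic near $0$, real on $\R$, and $F(0)=0<F'(0)$. Every straightening at $p$ is of the form $F\circ\psi$ near $p$, for some $F$ with the same properties.
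\item\label{conf:reent} For small $t>0$ we have $G(p+it\zeta)\asymp\IM\psi(p+it\zeta)\asymp|\psi(p+it\zeta)|$. The point $p$ is re-entrant if and only if $\int_0^1\rho(iy)\,\frac{dy}{y}<\infty$.
\end{enumerate}
\end{lemma}

We merge the two components of a spinor $u$ on $\Omega'$ into one function $Uu$ on $\C\setminus\R$:
\[
(Uu)(z)=\sqrt{\phi'(z)}\;u_1(\phi(z)),\qquad (Uu)(\bar z)=\overline{\sqrt{\phi'(z)}}\;u_2(\phi(z)),\qquad z\in\HH .
\]
The map $U$ is unitary from $L^2(\Omega',\C^2)$ onto $L^2(\rho):=L^2(\C,\rho\,ds\,dy)$. The chain rule gives, on $\C\setminus\R$,
\begin{equation}\label{eq:T}
U\De u=TUu,\qquad\text{where}\quad (TV)(z):=-\frac{2i}{\rho(z)}\,(\db V)(\bar z).
\end{equation}
Put $V^\#(z)=\overline{V(\bar z)}$. Since $\db(V^\#)=(\db V)^\#$, we have
\begin{equation}\label{eq:green}
\langle TV_1,V_2\rangle_{L^2(\rho)}-\langle V_1,TV_2\rangle_{L^2(\rho)}
=-2i\int_{\C\setminus\R}\big(V_2^\#\,\db V_1+V_1\,\db V_2^\#\big).
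\end{equation}
For a scalar function $v$ on $\Omega'$ we set $\hat v(z)=\hat v(\bar z)=v(\phi(z))$, so that $U(vu)=\hat v\,Uu$.

\subsection{Study of the operator $T$}
Define
\[
W:=\{V\in L^2(\rho) : \db V\in L^2(\rho^{-1})\},\qquad d\mu_0:=|\nabla\log\rho|^2\,\rho^{-1}\,ds\,dy .
\]
In the definition of $W$, the derivative is a distribution on the whole plane. This is what encodes the boundary condition.

\begin{lemma}\label{lem:T}
Let $D'$ be the operator \eqref{eq:defD} in $\Omega'$.
\begin{enumerate}[(i)]
\item\label{T:sa} The operator $T$ with domain $W$ is self-adjoint in $L^2(\rho)$, and $C_c^\infty(\C)$ is a core. The graph norm is equivalent to the norm given by
\[
\|V\|_W^2:=\int_\C\Big(\big(|\nabla V|^2+|V|^2\big)\rho^{-1}+|V|^2\rho\Big).
\]
\item\label{T:H1} We have $U\Dom(D')=W\cap L^2(\mu_0)$.
\end{enumerate}
\end{lemma}

\subsection{A reference extension of $D$}
For $u\in\K$ and $p\in\pa\Omega$, the function $Uu$ is defined and integrable near $0$. Let $\Dom(\Dn)$ be the set of $u\in\K$ such that, for every $p\in\pa\Omega$, the distribution $\db(Uu)$ is an integrable function near $0$. We put $\Dn u=\De u$.

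\begin{lemma}\label{lem:ref}
The operator $\Dn$ does not depend on the choices in \eqref{eq:chart}, and it is a self-adjoint extension of $D$. Its domain is stable under multiplication by $C_c^\infty(\C)$. A spinor $u$ supported in $B$ belongs to $\Dom(\Dn)$ if and only if $Uu\in W$.
\end{lemma}

The next lemma compares $\Dn$ with $D$ and $\Dc$ near a boundary point.

\begin{lemma}\label{lem:local}
Let $p\in\pa\Omega$.
\begin{enumerate}[(i)]
\item\label{local:reg} The following are equivalent:
\begin{enumerate}[(a)]
\item $p$ is regular;
\item there are a neighbourhood $O$ of $0$ and a constant $C$ such that $\int_O|V|^2d\mu_0\le C\|V\|_W^2$ for all $V\in C_c^\infty(\C)$;
\item $\chi\Dom(\Dn)\subset\Dom(D)$ for some cut-off $\chi$ at $p$.
\end{enumerate}
\item\label{local:rem} The following are equivalent:
\begin{enumerate}[(a)]
\item $p$ is removable;
\item some cut-off at $p$ lies in the closure of $X\cap L^2(\mu)$ in $X$;
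\item $\chi\Dom(\Dn)\subset\Dom(\Dc)$ for some cut-off $\chi$ at $p$.
\end{enumerate}
\end{enumerate}
\end{lemma}

The last lemma gives the contribution of a single point. Let $N_p$ be the closure in $\K$ of the set of elements of $\Dom(\Dn)$ that vanish near $p$.

\begin{lemma}\label{lem:point}
Let $p\in\pa\Omega$, and let $g_p,h_p$ be as in \eqref{eq:gh}.
\begin{enumerate}[(i)]
\item\label{point:codim} We have $\Dom(\Dc)\subset N_p$ and $\Dom(\Dn)=N_p+\C g_p$.
\item\label{point:no} If $p$ is not re-entrant, then $g_p\in N_p$.
\item\label{point:yes} If $p$ is re-entrant, then $h_p\in\K$ and
\[
[g_p,h_p]=2\pi i,\qquad [h_p,h_p]=0,\qquad [u,h_p]=0\quad\text{for all }u\in N_p .
\]
In particular $g_p\notin N_p$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1: localization}
We claim that
\begin{equation}\label{eq:away}
u\in\Dom(\Dn)\text{ and }u=0\text{ near }\Sigma\quad\Longrightarrow\quad u\in\Dom(\Dc).
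\end{equation}
After cutting off at infinity, we may assume that $u$ has bounded support. A finite partition of unity splits $u$ into a term with compact support in $\Omega$ and terms supported where a cut-off from Lemma \ref{lem:local}\eqref{local:rem}(c) equals $1$. Each term lies in $\Dom(\Dc)$, which proves \eqref{eq:away}. By continuity, if $\chi$ is a cut-off at $p$ whose support does not meet $\Sigma\setminus\{p\}$, then
\begin{equation}\label{eq:chiN}
\chi N_p\subset\Dom(\Dc).
\end{equation}

\subsubsection*{Step 2: proof of \eqref{thm:index} and \eqref{thm:reent}}
Since $\Dn$ is a self-adjoint extension of $D$, both deficiency indices equal $d:=\dim\big(\Dom(\Dn)/\Dom(\Dc)\big)$, by von Neumann's theory \cite[Theorem X.2]{RS}.

Let $p_1,\dots,p_N$ be distinct points of $\Sigma$, and let $\chi_j=\chi_{p_j}$ be cut-offs at these points with disjoint supports. By Lemma \ref{lem:local}\eqref{local:rem} there are $u_j\in\Dom(\Dn)$ with $\chi_j^2u_j\notin\Dom(\Dc)$. If $\sum_jc_j\chi_ju_j\in\Dom(\Dc)$, multiplication by $\chi_k$ gives $c_k=0$. Hence $d\ge N$. This proves \eqref{thm:index} when $\Sigma$ is infinite.

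Suppose now that $\Sigma=\{p_1,\dots,p_N\}$ with $N\ge0$, and let $u\in\Dom(\Dn)$. For each $j$, Lemma \ref{lem:point}\eqref{point:codim} gives $u=u_j'+a_jg_{p_j}$ with $u_j'\in N_{p_j}$. By \eqref{eq:away} and \eqref{eq:chiN},
\[
u-\sum_ja_jg_{p_j}=\Big(1-\sum_j\chi_j\Big)u+\sum_j\chi_ju_j'-\sum_ja_j(1-\chi_j)g_{p_j}\in\Dom(\Dc).
\]
Thus $d\le N$, and \eqref{thm:index} is proved.

Let $p$ be re-entrant and let $\chi$ be any cut-off at $p$. Since $(1-\chi)g_p\in N_p$ and $g_p\notin N_p$, we have $\chi g_p\notin N_p$. Hence $\chi g_p\notin\Dom(\Dc)$, and $p\in\Sigma$. Next, let $p$ be an isolated point of $\Sigma$. If it were not re-entrant, we would have $N_p=\Dom(\Dn)$, and \eqref{eq:chiN} would make $p$ removable, a contradiction. Finally, by Baire's theorem the isolated points of a countable closed set are dense in it. A countably infinite $\Sigma$ therefore contains infinitely many re-entrant points. This proves \eqref{thm:reent}.

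\subsubsection*{Step 3: proof of \eqref{thm:sa}}
If $D$ is self-adjoint, then $D=\Dn$, and all points are regular by Lemma \ref{lem:local}\eqref{local:reg}.

For the converse, consider $q(u,u')=\langle\De u,\De u'\rangle-\langle\nabla u,\nabla u'\rangle$ on $\Dom(D)$. It vanishes if $u$ has compact support in $\Omega$. It also vanishes if $u$ is supported in a disc $B$ for which $\Omega'$ is a half-plane. Indeed, we may then cut off $u'$ as well. We have $\rho=1$ and $W=H^1(\C)$, and Plancherel's theorem gives $4\langle\db V,\db V'\rangle=\langle\nabla V,\nabla V'\rangle$ on $H^1(\C)$. By a partition of unity,
\begin{equation}\label{eq:flat}
\|\nabla u\|_{L^2}=\|\De u\|_{L^2}
\end{equation}
for every $u\in\Dom(D)$ whose support is bounded and meets only straight parts of $\pa\Omega$.

Assume that all points are regular, and let $u\in\Dom(\Dn)$. Lemma \ref{lem:local}\eqref{local:reg} and a partition of unity give $\chi u\in\Dom(D)$ for all $\chi\in C_c^\infty(\C)$. Choose $\chi$ equal to $1$ near a closed disc, centred at $0$, outside which the boundary is straight. By \eqref{eq:flat}, the sequence $\chi(\cdot/n)(1-\chi)u$ is bounded in $H^1$. Hence $u\in\Dom(D)$, and $D=\Dn$.

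\subsubsection*{Step 4: proof of \eqref{thm:ext}}
All the $p_j$ are re-entrant, so $g_{p_j},h_{p_j}\in\Dom(D^*)$ by Lemma \ref{lem:point}. Moreover $[g_{p_j},g_{p_j}]=0$, because $\Dn$ is symmetric. For $u=u_0+\sum_j(a_jg_{p_j}+b_jh_{p_j})$ with $u_0\in\Dom(\Dc)$ we obtain
\[
[u,u]=2\pi i\sum_j\big(a_j\overline{b_j}+b_j\overline{a_j}\big)=\pi i\big(|a+b|^2-|a-b|^2\big).
\]
This form is non-degenerate on $\C^{2N}$. The $2N$ spinors are thus independent modulo $\Dom(\Dc)$, and by \eqref{thm:index} they form a basis of $\Dom(D^*)/\Dom(\Dc)$. Self-adjoint extensions correspond to the $N$-dimensional subspaces on which the form vanishes. These are exactly the subspaces $a-b=\Gamma(a+b)$ with $\Gamma$ unitary. \qed

\section{Proofs of Lemmas \ref{lem:conf}--\ref{lem:point}}\label{sec:lemmas}

\subsection{Preliminary study}\label{ss:prelim}
A M\"obius transformation maps $\Omega'$ onto a bounded Jordan domain with rectifiable boundary. The theorems of Carath\'eodory and Riesz--Privalov \cite[Theorems 2.6 and 6.8]{Pom} therefore give the following facts. The map $\phi$ extends to a homeomorphism of $\overline\HH$ onto $\overline{\Omega'}$. It is locally absolutely continuous on $\R$, and a subset of $\R$ has measure zero if and only if its image has length zero. The derivative $\phi'$ has non-zero non-tangential limits almost everywhere on $\R$, and they agree with the derivative of $\phi|_\R$. In particular
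\begin{equation}\label{eq:tangent}
\tau\circ\phi=\phi'/|\phi'|\quad\text{a.e. on }\R .
\end{equation}
Since $\Omega'$ agrees with a half-plane outside a disc, Schwarz reflection shows that a conformal map $\HH\to\Omega'$ fixing $\infty$ has a simple pole there. This justifies the normalization of $\phi$, and gives $\phi'\to\zeta$ at infinity.

\subsection{The conformal map: proof of Lemma \ref{lem:conf}}
We may assume that $p=0$ and $\zeta=1$.

\subsubsection*{Proof of Point \eqref{conf:arg}}
The bound on the argument is classical (see \cite{Ken}), and we include a short proof. If $\IM a\ge L|\RE a|$ and $t>0$, then $\Omega'+ta\subset\Omega'$. The function $\IM\psi(\phi(z)+ta)-\IM z$ is bounded and harmonic in $\HH$, continuous up to $\R$, and non-negative on $\R$. It is therefore non-negative in $\HH$. Dividing by $t$ and letting $t\to0$ gives $\IM(a/\phi')\ge0$ for all such $a$. This means $|\arg\phi'|\le\arctan L$.

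Consequently $k=(\phi')^{1/\beta}$ has non-negative real part, and the Schwarz--Pick lemma gives $|k'|\le\RE k/y\le|k|/y$. Thus $|\nabla\log\rho|=|\phi''/\phi'|\le\beta/y$ in $\HH$. The limit at infinity was obtained in \S\ref{ss:prelim}.

\subsubsection*{Proof of Point \eqref{conf:A2}}
We integrate the gradient bound vertically, then horizontally. For $|s'-s|\le r$ and $0<|y|\le r$, this gives
\begin{equation}\label{eq:pointwise}
\rho(s'+iy)^{\pm1}\le e^\beta\,(r/|y|)^\beta\,\rho(s+ir)^{\pm1}.
\end{equation}
Since $\beta<1$, \eqref{eq:avg} follows. Consider now any disc of radius $r$. If its centre is at distance at least $2r$ from $\R$, then $\rho$ is comparable to a constant on it. Otherwise it lies in a disc of radius $3r$ centred on $\R$. In both cases the product of the means of $\rho$ and $\rho^{-1}$ over the disc is bounded by a constant depending only on $\beta$.

\subsubsection*{Proof of Point \eqref{conf:F}}
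The function $G\circ\phi$ is positive and harmonic in a half-disc centred at $0$, and it vanishes continuously on the diameter. By reflection it equals $\IM F$, with $F$ holomorphic in the disc, real on $\R$, and $F(0)=0$. Hopf's lemma gives $F'(0)>0$. For a straightening $\Psi$, the same argument applies to $\IM\Psi$. The difference $\Psi\circ\phi-F$ is then a constant, which vanishes because $\Psi(p)=0$.

\subsubsection*{Proof of Point \eqref{conf:reent}}
Let $z(t)=\psi(it)$ and $y(t)=\IM z(t)$. The derivative $z'(t)=i/\phi'(z(t))$ lies in the convex cone $|\arg(z/i)|\le\beta\pi/2$, and hence so does $z(t)$. Therefore $y(t)\asymp|z(t)|$ and, by the gradient bound,
\[
y'(t)\asymp\rho(z(t))^{-1}\asymp\rho(iy(t))^{-1}.
\]
Point \eqref{conf:F} gives $G(it)\asymp y(t)$. It remains to use $y$ as the variable in $\int dt/y(t)$. \qed

\subsection{The model operator: proof of Lemma \ref{lem:T}}
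Since $\rho^{\pm1}$ are locally integrable, both spaces $L^2(\rho^{\pm1})$ embed continuously in $L^1_{loc}(\C)$.

\subsubsection*{Step 1: self-adjointness}
Let $T_0$ be the restriction of $T$ to $C_c^\infty(\C)$. It is symmetric by \eqref{eq:green}. For $\eta\in C_c^\infty(\C)$ and $V\in L^2(\rho)$ we have $\langle T_0\eta,V\rangle_{L^2(\rho)}=-2i\int V^\#\db\eta$. Hence $T_0^*$ is the operator $T$ with domain $W$.

Because $\rho\to1$ at infinity, the usual cut-offs show that the compactly supported elements are dense in $W$ for the graph norm. By Lemma \ref{lem:weights}(i), applied to $\rho$ and to $\rho^{-1}$, each of them is the limit of its mollifications. Thus $\overline{T_0}=T_0^*$.

\subsubsection*{Step 2: equivalence of the norms}
Let $V\in C_c^\infty(\C)$. Lemma \ref{lem:weights}(ii) bounds $\int|\nabla V|^2\rho^{-1}$ by $C\int|\db V|^2\rho^{-1}$. Fix $\eta\in C_c^\infty(\C)$ equal to $1$ on a disc outside which $\rho\asymp1$. Applying Lemma \ref{lem:weights}(iii) to $\eta V$, we get
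\[
\int|V|^2\rho^{-1}\le C\int|\db V|^2\rho^{-1}+C\int|V|^2\rho .
\]
These bounds extend to $W$ by density, and Point \eqref{T:sa} follows.

\subsubsection*{Step 3: the boundary condition}
Let $u\in H^1(\Omega',\C^2)$, $\tilde u=u\circ\phi$ and $V=Uu$. The Dirichlet integral is conformally invariant. With Poincar\'e's inequality, this shows that $u\mapsto\tilde u$ is bounded from $H^1(\Omega')$ to $H^1(Q)$ for every half-disc $Q\subset\HH$. The trace of $\tilde u$ is the trace of $u$ composed with $\phi$. This is clear if $u\in C_c^\infty(\C,\C^2)$. The general case follows by density, since traces converge almost everywhere along a subsequence and $\phi$ preserves null sets in both directions.

As $\eps\to0$, the function $\tilde u(\cdot+i\eps)$ converges to this trace in $L^2_{loc}(\R)$. By Lemma \ref{lem:conf}\eqref{conf:arg},
\[
\int_a^b|\phi'(s+i\eps)|\,ds\le C\,|\phi(b+i\eps)-\phi(a+i\eps)| .
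\]
So $\sqrt{\phi'(\cdot+i\eps)}$ is bounded in $L^2_{loc}(\R)$. As it converges almost everywhere, it converges weakly. We integrate by parts in $\{|y|>\eps\}$, let $\eps\to0$ and use \eqref{eq:tangent}. For all $\eta\in C_c^\infty(\C)$ we obtain
\begin{equation}\label{eq:jump}
-\int_\C V\,\db\eta=\int_{\C\setminus\R}\eta\,\db V+\frac i2\int_\R\eta\;\overline{\sqrt{\phi'}}\;\big((\tau u_1-u_2)\circ\phi\big)\,ds .
\end{equation}
By \eqref{eq:T}, the restriction of $\db V$ to $\C\setminus\R$ lies in $L^2(\rho^{-1})$. Hence, for $u\in H^1(\Omega',\C^2)$, we have $Uu\in W$ if and only if $u_2=\tau u_1$ on $\pa\Omega'$.

\subsubsection*{Step 4: $H^1$ regularity}
Let $V\in W$, $u=U^{-1}V$ and $\tilde u=u\circ\phi$. In $\HH$ we have
\[
\sqrt{\phi'}\;\db\tilde u_1=\db V,\qquad \sqrt{\phi'}\;\pa\tilde u_1=\pa V-\frac{\phi''}{2\phi'}\,V .
\]
The same identities hold with $\overline{\tilde u_2}$ and $V^\#$ in place of $\tilde u_1$ and $V$. By Step 2, $\nabla V\in L^2(\rho^{-1})$. Therefore $\nabla u\in L^2(\Omega')$ if and only if $V\in L^2(\mu_0)$. Together with Step 3, this proves Point \eqref{T:H1}. \qed

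\subsection{The reference extension: proof of Lemma \ref{lem:ref}}

\subsubsection*{Step 1: changes of coordinates}
Take two sets of data as in \eqref{eq:chart} whose discs both contain a boundary point $q$, not necessarily as their centre. By reflection, $F=\psi_2\circ\phi_1$ extends to a biholomorphic map near $\psi_1(q)$, with $F(\bar z)=\overline{F(z)}$ and $F'>0$ on $\R$. On both sides of $\R$, and with the same sign,
\[
U_1u=\pm\sqrt{F'}\,(U_2u)\circ F .
\]
So $\db(U_1u)$ is integrable near $\psi_1(q)$ if and only if $\db(U_2u)$ is integrable near $\psi_2(q)$. This shows that $\Dn$ does not depend on the choices. Combined with \eqref{eq:T}, it also gives the last assertion of the lemma.

\subsubsection*{Step 2: multiplication}
Let $\chi\in C_c^\infty(\C)$. The function $\hat\chi$ is bounded and continuous, and $|\nabla\hat\chi|\le C\rho$ off $\R$. Thus $\hat\chi\in W^{1,1}_{loc}(\C)$. If $V\in L^2(\rho)$ and $\db V\in L^2(\rho^{-1})$ on an open set, then mollifying $V$ shows that, on this set,
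\[
\db(\hat\chi V)=\hat\chi\,\db V+V\,\db\hat\chi\in L^2(\rho^{-1}).
\]
Hence $\chi$ preserves $\Dom(\Dn)$, and multiplication by $\hat\chi$ is bounded on $W$.

\subsubsection*{Step 3: self-adjointness}
Lemma \ref{lem:T}\eqref{T:H1}, applied to $\chi u$ with $\chi\in C_c^\infty(B)$, gives $D\subset\Dn$.

Let $u,u'\in\Dom(\Dn)$ and $\chi\in C_c^\infty(B)$. Take $\chi'\in C_c^\infty(B)$ equal to $1$ near the support of $\chi$. Then $[\chi u,u']=[\chi u,\chi'u']=0$, since $T$ is symmetric. The same conclusion holds for $\chi\in C_c^\infty(\Omega)$. A partition of unity and a cut-off at infinity give $[u,u']=0$, so $\Dn$ is symmetric.

Let $u$ be in the domain of $(\Dn)^*$. Then $u\in\K$. Let $\chi\in C_c^\infty(B)$ be a cut-off at $p$. For every $V\in W$ we have $\chi U^{-1}V\in\Dom(\Dn)$. Hence
\[
[\chi u,U^{-1}V]=[u,\chi U^{-1}V]=0,
\]
where the first bracket is computed in $\Omega'$. Thus $U(\chi u)\in\Dom(T^*)=W$. As $p$ is arbitrary, $u\in\Dom(\Dn)$. \qed

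\begin{remark}
If $\pa\Omega$ is compact, $\Dn$ is the $H^{1/2}$ realization of \cite{Ben,BHSS,BKMP}. Indeed, the trace extends by continuity from smooth spinors to a bounded map from $H^{1/2}\cap\K$ to $L^2(\pa\Omega,\C^2)$, see \cite[Section 3]{BKMP}. So \eqref{eq:jump} remains true for elements of $H^{1/2}\cap\K$ supported in $B$. That realization is therefore contained in $\Dn$, and both operators are self-adjoint. We do not use this fact.
\end{remark}

\subsection{Regular and removable points: proof of Lemma \ref{lem:local}}
Each property of a cut-off $\chi$ stated in the lemma passes to all cut-offs supported in $\{\chi=1\}$. We may therefore always take cut-offs with small support.

\subsubsection*{Step 1: comparison of $X$ and $W$}
By Lemma \ref{lem:conf}\eqref{conf:F}, we can shrink $B$ so that $w\circ\phi=|F'|\rho^{-1}$ on $\psi(\Omega\cap B)$, where $\log|F'|$ and its gradient are bounded. Let $v$ be supported in $B$. A change of variables gives
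\begin{align*}
\|v\|_X^2&\asymp\int_\HH\big(|\nabla\hat v|^2\rho^{-1}+|\hat v|^2\rho\big),\\
\int|v|^2d\mu&\asymp\int_\HH|\hat v|^2\,\big|\nabla\log|F'|-\nabla\log\rho\big|^2\rho^{-1}.
\end{align*}
Even reflection preserves $W^{1,1}$. By Lemma \ref{lem:T}\eqref{T:sa}, we conclude that $v\in X$ if and only if $\hat v\in W$, and that in this case
\begin{equation}\label{eq:dict}
\|v\|_X\asymp\|\hat v\|_W,\qquad \|v\|_X^2+\int|v|^2d\mu\asymp\|\hat v\|_W^2+\int|\hat v|^2d\mu_0 .
\end{equation}
In particular $C_c^\infty(B)\subset X$. In the other direction, for $\chi\in C_c^\infty(B)$ and $V\in W$, we set
\begin{equation}\label{eq:Vpm}
V^+:=\chi\cdot(V\circ\psi),\qquad V^-:=\chi\cdot(V\circ\overline\psi).
\end{equation}
Then $\|V^\pm\|_X\le C\|V\|_W$, and $V^\pm\in L^2(\mu)$ whenever $V\in L^2(\mu_0)$.

\subsubsection*{Step 2: proof of Point \eqref{local:reg}}
(a)$\Rightarrow$(b). We use Maz'ya's truncation. For $v\in X$ and $k\in\Z$, let $A_k=\{|v|\ge2^k\}$ and $v_k=\min\{1,(2^{1-k}|v|-1)_+\}$. Then $v_k=1$ on $A_k$, $v_k=0$ outside $A_{k-1}$, and $|\nabla v_k|\le2^{1-k}|\nabla v|\,\mathbf 1_{A_{k-1}\setminus A_k}$. Hence
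\[
\int_{\Omega\cap B'}|v|^2d\mu\le\sum_k4^{k+1}\mu(A_k\cap B')\le C\sum_k4^k\|v_k\|_X^2\le C\|v\|_X^2 .
\]
We apply this to $v=V^\pm$, with a cut-off $\chi$ supported in $B\cap B'$, and use \eqref{eq:dict}.

(b)$\Rightarrow$(c). By density and Fatou's lemma, the inequality holds for all $V\in W$. Choose a cut-off $\chi\in C_c^\infty(B)$ such that $\hat\chi$ is supported in $O$. If $u\in\Dom(\Dn)$, then $U(\chi u)\in W\cap L^2(\mu_0)$, and $\chi u\in\Dom(D)$ by Lemma \ref{lem:T}\eqref{T:H1}.

(c)$\Rightarrow$(a). Let $v\in X$. Then $u=U^{-1}\widehat{\chi v}$ belongs to $\Dom(\Dn)$, so $\chi u\in\Dom(D)$. Lemma \ref{lem:T}\eqref{T:H1} and \eqref{eq:dict} give $\chi^2v\in L^2(\mu)$. By the closed graph theorem, $\int|\chi^2v|^2d\mu\le C\|v\|_X^2$. Thus $\mu(A)\le C\capa(A)$ whenever $A\subset\{\chi=1\}$.

\subsubsection*{Step 3: proof of Point \eqref{local:rem}}
(a)$\Rightarrow$(b). After truncation, there are $v_n\in X$ with $0\le v_n\le1$, $v_n=1$ a.e. on $A_n$, and $v_n\to0$ in $X$. If $\chi$ is a cut-off supported in $B\cap B'$, then $\chi(1-v_n)$ lies in $X\cap L^2(\mu)$ and tends to $\chi$.

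(b)$\Rightarrow$(a). Let $v_n\in X\cap L^2(\mu)$ tend to $\chi$, and let $B'$ be a disc centred at $p$ on which $\chi=1$. The sets $A_n=\{x\in\Omega\cap B' : |v_n(x)|\le1/2\}$ satisfy
\[
\capa(A_n)\le4\|\chi-v_n\|_X^2,\qquad \mu\big((\Omega\cap B')\setminus A_n\big)\le4\int|v_n|^2d\mu<\infty .
\]

(b)$\Rightarrow$(c). We may assume that $\chi$ and the $v_n$ are supported in $B$. Let $V\in C_c^\infty(\C)$. By \eqref{eq:dict}, the functions $\hat v_nV$ lie in $W\cap L^2(\mu_0)$ and tend to $\hat\chi V$ in $W$. Hence $\chi U^{-1}V\in\Dom(\Dc)$. By density this holds for all $V\in W$. Taking $V=U(\chi u)$, we get $\chi^2\Dom(\Dn)\subset\Dom(\Dc)$.

(c)$\Rightarrow$(b). The spinor $u=U^{-1}\hat\chi$ belongs to $\Dom(\Dn)$. So $\chi u$ is the limit in $\K$ of a sequence $u_n\in\Dom(D)$. The functions $V_n=U(\chi u_n)$ lie in $W\cap L^2(\mu_0)$ and tend to $\hat\chi^3$ in $W$. Thus $V_n^+\in X\cap L^2(\mu)$ tends to $\chi^4$ in $X$. \qed

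\subsection{The contribution of one point: proof of Lemma \ref{lem:point}}\label{ss:point}
Write $\chi=\chi_p$ and $\Psi=F\circ\psi$. We take the support of $\chi$ so small that it lies in $B$, and that the support of $\hat\chi$ lies in a disc centred at $0$, of radius less than $1$, where $F$ is univalent. For a suitable branch of $\sqrt{\phi'}$ we have, on both sides of $\R$,
\begin{equation}\label{eq:Ugh}
Ug_p=\hat\chi\sqrt{F'},\qquad Uh_p=\hat\chi\sqrt{F'}/F .
\end{equation}
Both functions are invariant under $V\mapsto V^\#$. The first is bounded and lies in $W$, so $g_p\in\Dom(\Dn)$.

\subsubsection*{Proof of Point \eqref{point:codim}}
Let $u\in\Dom(D)$. The bounded spinors $\min\{1,k/|u|\}\,u$ satisfy the boundary condition and tend to $u$ in $H^1$ as $k\to\infty$. In dimension two there are cut-offs $\eta_n$ at $p$ whose supports shrink to $p$ and such that $\|\nabla\eta_n\|_{L^2}\to0$. If $u$ is bounded, then $(1-\eta_n)u\to u$ in $H^1$. So the elements of $\Dom(D)$ that vanish near $p$ are $H^1$-dense in $\Dom(D)$, and $\Dom(\Dc)\subset N_p$.

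Let $V\in C_c^\infty(\C)$ and $a=V(0)/\sqrt{F'(0)}$. The function $V_0=\hat\chi V-aUg_p$ is smooth near $0$ and vanishes at $0$. If $\eta$ is a cut-off at $0$, the functions $\eta(\cdot/\eps)V_0$ and their gradients are uniformly bounded, and their supports shrink to $0$. They therefore tend to $0$ in $W$, and $U^{-1}V_0\in N_p$. Thus $\chi U^{-1}V$ belongs to the closed space $N_p+\C g_p$. By density this holds for all $V\in W$. Finally, any $u\in\Dom(\Dn)$ can be written as $(1-\chi^2)u+\chi U^{-1}V$ with $V=U(\chi u)$.

\subsubsection*{Proof of Point \eqref{point:no}}
Let $I(r)=\int_r^1\rho(iy)\frac{dy}y$ for $r<1$, and $I(r)=0$ for $r\ge1$. By Lemma \ref{lem:conf},
\[
I_n:=I(2^{-n})\asymp\sum_{k=0}^{n-1}\rho(i2^{-k})\longrightarrow\infty .
\]
The Lipschitz functions $\eta_n(z)=\min\{1,I(|z|)/I_n\}$ equal $1$ near $0$ and tend to $0$ at every other point. Using \eqref{eq:avg} on dyadic annuli, we get
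\[
\int|\nabla\eta_n|^2\rho^{-1}=\frac1{I_n^2}\int_{2^{-n}<|z|<1}\frac{\rho(i|z|)^2}{|z|^2\rho(z)}\le\frac C{I_n^2}\sum_{k=0}^{n-1}\rho(i2^{-k})\le\frac C{I_n}.
\]
Since $Ug_p$ is bounded, this estimate and dominated convergence give $\eta_nUg_p\to0$ in $W$. Hence $g_p\in N_p$.

\subsubsection*{Proof of Point \eqref{point:yes}}
By \eqref{eq:Ugh}, \eqref{eq:avg} and Lemma \ref{lem:conf}\eqref{conf:reent},
\[
\|h_p\|_{L^2}^2\le C\int_{|z|<1}\frac{\rho(z)}{|z|^2}\le C\sum_{k\ge0}\rho(i2^{-k})<\infty .
\]
Moreover $\De h_p=0$ near $p$, and $(1-\chi')h_p\in\Dom(\Dn)$ for every cut-off $\chi'$ at $p$. So $h_p\in\K$. If $u\in\Dom(\Dn)$ vanishes near the support of $\chi'$, then $[u,h_p]=[u,(1-\chi')h_p]=0$. By continuity, $[u,h_p]=0$ for all $u\in N_p$.

Finally, \eqref{eq:green} and Stokes' formula give
\begin{align*}
[g_p,h_p]&=-2i\int\frac{F'}{F}\,\db(\hat\chi^2)=2\pi i\Res_0\frac{F'}F=2\pi i,\\
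[h_p,h_p]&=-2i\int\frac{F'}{F^2}\,\db(\hat\chi^2)=2\pi i\Res_0\frac{F'}{F^2}=0 .
\end{align*}
The last residue vanishes because $F'/F^2$ is a derivative. \qed

\section{Regular points and smoothness of the boundary}\label{sec:reg}

The notions of Definition \ref{def:points} are invariant under rigid motions. Whenever we work at a fixed boundary point, in this section and the next, we take $p=0$ and $\zeta=1$. Then $\xi:=\RE\phi|_\R$ is an increasing homeomorphism of $\R$. By \eqref{eq:tangent}, the bounded harmonic function $\arg\phi'$ is the Poisson integral of
\begin{equation}\label{eq:angle}
\vartheta:=(\arctan f')\circ\xi .
\end{equation}

\subsection{Proof of Proposition \ref{prop:reg}}
We multiply $f$ by a cut-off, so that the assumption holds on all of $\R$. In case \eqref{reg:curv} this adds to $\nu$ a multiple of Lebesgue measure on an interval, and $\nu$ can be taken with compact support. In both cases we check Lemma \ref{lem:local}\eqref{local:reg}(b).

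\subsubsection*{Case \eqref{reg:holder}}
We may assume $\alpha<1$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}, $\phi'$ extends to a locally $\alpha$-H\"older function on $\overline\HH$ without zeros. Hence $\rho\asymp1$, and Cauchy's estimate gives $|\phi''|\le Cy^{\alpha-1}$ for $|z|<1$. Since $2\alpha-2>-1$,
\[
\int_{|z|<1}|V|^2d\mu_0\le C\sup_y\int_\R|V(s+iy)|^2ds\le C\|V\|_{H^1(\C)}^2\le C\|V\|_W^2 .
\]

\subsubsection*{Case \eqref{reg:curv}}
For a compactly supported real measure $\lambda$ on $\R$, let $P_\lambda(z)=\frac1\pi\int\log|z-s|\,d\lambda(s)$. Suppose first that $\lambda\ge0$, and let $H=\exp P_\lambda$. In $\HH$ we have $\Delta H=|\nabla P_\lambda|^2H$ and $\pa_yH\ge0$. For $V\in C_c^\infty(\C)$ and $\eps>0$, Green's formula gives
\begin{align*}
\int_{y>\eps}|V|^2|\nabla P_\lambda|^2H&=-\int_{y=\eps}|V|^2\pa_yH\,ds-\int_{y>\eps}\nabla|V|^2\cdot\nabla H\\
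&\le2\int_{y>\eps}|V|\,|\nabla V|\,|\nabla P_\lambda|\,H .
\end{align*}
We apply the Cauchy--Schwarz inequality, let $\eps\to0$, and argue in the same way in the lower half-plane. This yields
\begin{equation}\label{eq:hardy}
\int_{\C\setminus\R}|V|^2|\nabla P_\lambda|^2e^{P_\lambda}\le4\int_\C|\nabla V|^2e^{P_\lambda}\qquad\text{for }\lambda\ge0 .
\end{equation}

Let $\tilde\nu$ be the image of $\nu$ under $\xi^{-1}$. By \eqref{eq:pointwise}, $|\phi'|\le Cy^{-\beta}$ on bounded sets, so $|\xi(s)-\xi(s')|\le C|s-s'|^{1-\beta}$ locally. The assumption on $\nu$ then shows that $P_{\tilde\nu}$ is bounded below on bounded subsets of $\R$. Since $|z-s|\ge|\RE z-s|$, it is bounded on bounded subsets of $\C$.

The function $f'$ has bounded variation and compact support, and so has $\vartheta$. Let $\kappa=\vartheta'$, a measure of total mass zero. As $\arctan$ is increasing and $1$-Lipschitz, $\kappa\ge-\tilde\nu$. We have the Schwarz--Christoffel formula
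\[
\log\phi'(z)=-\frac1\pi\int\log(z-s)\,d\kappa(s).
\]
Indeed, the imaginary parts of both sides are bounded harmonic functions with boundary values $\vartheta$, and both sides vanish at infinity. Therefore
\[
-\log\rho=P_\kappa=2P_{\lambda_1}-P_{\lambda_2},\qquad\text{where }\lambda_j:=\kappa+j\tilde\nu\ge0 .
\]
Moreover $\exp P_{\lambda_j}\asymp\rho^{-1}$ on bounded sets. Let $\eta$ be a cut-off at $0$. Applying \eqref{eq:hardy} to $\eta V$, with $\lambda=\lambda_1$ and $\lambda=\lambda_2$, gives $\int|\eta V|^2d\mu_0\le C\|V\|_W^2$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
On the closed unit disc, define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(z)=1+\sum_{k\ge1}10^{-k}z^{100^k}.
\]
Then $|\Phi'-1|\le1/9$, so $\Phi$ is bi-Lipschitz. Also
\[
|\Phi'(z)-\Phi'(z')|\le\sum_k10^{-k}\min\{2,100^k|z-z'|\}\le C|z-z'|^{1/2}.
\]
The image $\Omega$ of the open disc is thus a $C^{1,1/2}$ domain. With the pole at $0$, we have $G\circ\Phi=-\frac1{2\pi}\log|z|$. So $G$ is comparable to the distance to $\pa\Omega$ near the boundary, and no point is re-entrant. Near the unit circle $w\circ\Phi=(2\pi|z\Phi'|)^{-1}$. Hence $w\asymp1$ and $X=H^1(\Omega)$.

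On the annulus $R_k=\{100^{-k}<-\log|z|<2\cdot100^{-k}\}$, the $k$-th term of $z\Phi''=\sum_j10^jz^{100^j}$ dominates:
\[
|z\Phi''(z)|\ge10^k\Big(e^{-2}-\frac19-\sum_{j\ge1}10^je^{-100^j}\Big)\ge\frac{10^k}{50}.
\]
For large $k$, it follows that $|\nabla\log(w\circ\Phi)|^2=|1/z+\Phi''/\Phi'|^2\ge c\,100^k$ on $R_k$, with $c>0$. Since $R_k$ has area $|R_k|\asymp100^{-k}$,
\[
\frac1{|R_k|}\int_{R_k}|v\circ\Phi|^2\le C\int_{\Phi(R_k)}|v|^2d\mu .
\]
Let $v\in X\cap L^2(\mu)$ and $k\to\infty$. The right-hand side tends to $0$, and the left-hand side tends to the mean square of the trace of $v\circ\Phi$. Thus $X\cap L^2(\mu)\subset H_0^1(\Omega)$. No cut-off at a boundary point lies in $H^1_0(\Omega)$, so $\Sigma=\pa\Omega$ by Lemma \ref{lem:local}\eqref{local:rem}. \qed

\section{Sectors with variable aperture}\label{sec:aperture}

\subsection{Proof of Proposition \ref{prop:aperture}}
The map $x\mapsto-\log x$ sends $\{x\in\Omega : |x|<r_0\}$ onto
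\[
\{t+i\theta : t>-\log r_0,\ \varphi_-(t)<\theta<\varphi_+(t)\},\qquad\varphi_\pm(t)=-\theta_\mp(e^{-t}).
\]
We extend $\varphi_\pm$ to $\R$ by constants. The width $\Theta(e^{-t})$ is bounded below by a positive constant, because $\Omega$ contains a small sector with vertex $0$. So Lemma \ref{lem:strip} applies. If $Z$ is the conformal map of that lemma, then $\Psi(x)=i\exp(-Z(-\log x))$ is a straightening at $0$. By Lemma \ref{lem:conf}\eqref{conf:F},
\begin{equation}\label{eq:AW}
|\psi(x)|\asymp|\Psi(x)|\asymp\exp\Big(-\pi\int_{|x|}^{r_0}\frac{ds}{s\,\Theta(s)}\Big)
\end{equation}
for $x\in\Omega$ near $0$. Lemma \ref{lem:conf}\eqref{conf:reent} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:log}}
Set $\ell(r)=\log(1/r)$ and $b=2c/\pi$. We take $f$ smooth away from $0$ and equal to $-c|x_1|/\ell(|x_1|)$ near $0$. All estimates below are for $x$ near $0$. By Proposition \ref{prop:reg}, every boundary point other than $0$ is regular.

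\subsubsection*{Step 1: deficiency indices}
The right half of the boundary is given by $\theta_-=-\arctan(c/\ell(x_1))$, with $r=x_1(1+c^2/\ell(x_1)^2)^{1/2}$, and $\theta_+=\pi-\theta_-$. Hence
\[
r\theta_\pm'(r)=O(\ell(r)^{-2}),\qquad \frac{\pi}{\Theta(r)}=1-\frac b{\ell(r)}+O(\ell(r)^{-2}).
\]
Estimate \eqref{eq:AW} applies and gives
\begin{equation}\label{eq:psilog}
|\psi(x)|\asymp|x|\,\ell(|x|)^b .
\end{equation}
So the origin is re-entrant if and only if $b>1$. By Corollary \ref{cor:count}, the indices are $(1,1)$ for $b>1$ and $(0,0)$ for $b\le1$. By Theorem \ref{thm:main}\eqref{thm:sa}, it remains to show that the origin is regular for $b<1$ and is not regular for $b=1$.

\subsubsection*{Step 2: estimates on $\psi'$}
By \eqref{eq:psilog} we have $|\xi(s)|\le C|s|$. The bounded function \eqref{eq:angle} is thus $O(1/\ell(|s|))$ near $0$. Splitting its Poisson integral at $|s|=|z|^{1/2}$ gives $|\arg\phi'(z)|\le C/\ell(|z|)$. Using \eqref{eq:psilog} again, we get $|\arg\psi'(x)|\le C/\ell(|x|)$.

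The harmonic function $\arg\psi'$ is smooth up to $\pa\Omega'\setminus\{0\}$, where it equals $-\arctan f'$. For each $k\ge0$ we have $|f^{(k)}(x_1)|\le C_k|x_1|^{1-k}/\ell(|x_1|)$. Dilate the region $\Omega'\cap\{r/2<|x|<2r\}$ by the factor $1/r$. The two arcs of $\pa\Omega'$ are then smooth uniformly in $r$, and the boundary values on them are $O(1/\ell(r))$ in $C^3$. The interior and boundary Schauder estimates \cite[Corollaries 6.3 and 6.7]{GT} yield
\begin{equation}\label{eq:gradlog}
\big|\nabla\log|\psi'(x)|\big|=|\nabla\arg\psi'(x)|\le\frac C{|x|\,\ell(|x|)} .
\end{equation}
We integrate along circular arcs, and then use Koebe's theorem, Lemma \ref{lem:conf}\eqref{conf:reent} and \eqref{eq:psilog}. For $|x|=r$ this gives
\begin{equation}\label{eq:wlog}
w(x)\asymp|\psi'(x)|\asymp|\psi'(ir)|\asymp\frac{\IM\psi(ir)}r\asymp\ell(r)^b .
\end{equation}

\subsubsection*{Step 3: the case $b<1$}
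Let $0<t_0<t_1\le\infty$, and let $v$ be smooth on $[t_0,t_1)$ with $v(t_0)=0$. We have Hardy's inequality
\[
\int_{t_0}^{t_1}|v|^2t^{b-2}dt\le\frac4{(1-b)^2}\int_{t_0}^{t_1}|v'|^2t^b\,dt .
\]
It follows from an integration by parts, in which the term at the upper endpoint is non-positive.

The function $\theta_+$ is increasing and $\theta_-$ is decreasing. So each ray from the origin meets $\{x\in\Omega : |x|<r_0\}$ in a possibly empty segment $r_1<r<r_0$. Let $V\in C_c^\infty(\C)$, and let $v=V^\pm$ be as in \eqref{eq:Vpm}, with a cut-off $\chi$ of small support. We apply Hardy's inequality on each ray, with $t=\ell(r)$. By \eqref{eq:gradlog} and \eqref{eq:wlog},
\[
\int|v|^2\,\big|\nabla\log|\psi'|\big|^2\,|\psi'|\,dx\le C\int\frac{|v|^2\,\ell^{\,b-2}}{|x|^2}\,dx\le C\int|\nabla v|^2\ell^{\,b}dx\le C\|V\|_W^2 .
\]
The sum of the left-hand sides for $V^+$ and $V^-$ equals $\int|\hat\chi V|^2d\mu_0$. By Lemma \ref{lem:local}\eqref{local:reg}, the origin is regular.

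\subsubsection*{Step 4: the case $b=1$}
Suppose that the origin is regular. For a small disc $B'$ we have $\capa(\Omega\cap B')<\infty$, and hence
\[
4\int_{\Omega\cap B'}|\nabla\sqrt w|^2dx=\mu(\Omega\cap B')<\infty .
\]
On almost every ray in the upper half-plane, $|\pa_r\sqrt w|^2r$ is then integrable near $0$. On such a ray, for small $r<r_1$,
\[
\big|\sqrt{w(r)}-\sqrt{w(r_1)}\big|^2\le\ell(r)\int_0^{r_1}|\pa_r\sqrt w|^2\,r\,dr .
\]
Since $r_1$ can be taken arbitrarily small, $w(r)=o(\ell(r))$. This contradicts \eqref{eq:wlog}. So $D$ is not self-adjoint. Being essentially self-adjoint, it is not closed. \qed

\appendix
\section{Two results on weights and strips}

A weight $a>0$ belongs to $A_2(\C)$ if the product of the means of $a$ and $a^{-1}$ over a disc is bounded uniformly over all discs. For such a weight, the Hardy--Littlewood maximal operator $M$ is bounded on $L^2(a)$ \cite{Muc}. So is every Calder\'on--Zygmund convolution operator \cite{CF}, and in particular the Beurling transform, whose kernel is $-1/(\pi z^2)$.

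\begin{lemma}\label{lem:weights}
Let $a\in A_2(\C)$.
\begin{enumerate}[(i)]
\item The mollifications of any $V\in L^2(a)$ converge to $V$ in $L^2(a)$.
\item For $V\in C_c^\infty(\C)$ we have $\|\nabla V\|_{L^2(a)}\le C\|\db V\|_{L^2(a)}$.
\item If moreover $V$ is supported in a disc of radius $R$, then $\|V\|_{L^2(a)}\le CR\,\|\db V\|_{L^2(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mollifications converge almost everywhere and are dominated by $C\,MV$, which gives (i). The Beurling transform maps $\db V$ to $\pa V$, which gives (ii). Finally, $V=(\pi z)^{-1}*\db V$ implies $|V|\le CR\,M(\db V)$ on the disc, which gives (iii).
\end{proof}

The second result combines the distortion inequality of Ahlfors \cite{Ahl}, for the lower bound, with the inequality of Warschawski \cite{War}, for the upper bound.

\begin{lemma}[Ahlfors, Warschawski]\label{lem:strip}
Let $\varphi_\pm$ be Lipschitz functions on $\R$, constant near $-\infty$. Assume that $\varphi_+-\varphi_-\asymp1$, that $\varphi_\pm'\in L^2(\R)$, and that $\varphi'_\pm(t)\to0$ as $t\to+\infty$. Let $Z$ be a conformal map of $\{t+i\theta : \varphi_-(t)<\theta<\varphi_+(t)\}$ onto $\{|\IM Z|<\pi/2\}$ such that $\RE Z\to\pm\infty$ as $t\to\pm\infty$. Then, uniformly in $\theta$,
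\[
\RE Z(t+i\theta)=\pi\int_0^t\frac{ds}{\varphi_+(s)-\varphi_-(s)}+O(1)\qquad\text{as }t\to+\infty .
\]
\end{lemma}

\end{document}
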